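# Flat directions, Ricci curvature and holonomy of the canonical metric on an F-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** David and Hertling attached a canonical metric to a positive definite $tt^*$ structure with the unfolding condition. They showed that its holomorphic sectional curvature is non-positive, and negative on certain cones near irreducible points. We determine the directions in which this curvature vanishes. For the universal unfolding of an isolated hypersurface singularity, it is strictly negative at every point and in every direction other than that of the unit field. We also prove a Ricci curvature bound with the asymptotically optimal constant $4/n$, and we compute the holonomy group.

## 1. Introduction

### 1.1. Setting

Throughout, $M$ is a connected complex manifold of dimension $n$, and $(K,C,U,g,\kappa,h,D,Q)$ is a $CV\oplus$-structure on $M$ with the unfolding condition [DH]. The axioms are recalled in §2. Then $M$ is an $F$-manifold with product $\circ$, unit field $e$ and Euler field $E$.

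For tangent vectors $X,Y$ we always write $x=-C_X$ and $y=-C_Y$. A star denotes the $h$-adjoint. The *canonical metric* is
$$h^M(X,Y)=\operatorname{tr}(xy^*).$$
Let $R^M$ be its Chern curvature and $(Y_i)$ an orthonormal basis. Put
$$B(X,Y)=h^M(R^M(X,\bar X)Y,Y),\qquad R^{sect}(X)=\frac{B(X,X)}{|X|^4},\qquad \operatorname{Ric}(X)=\sum_iB(X,Y_i).$$

Write $X^\perp$ for the component of $X$ orthogonal to $e$. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $x$, put
$$\nu(X)^2=|X|^2-\sum_j|\lambda_j|^2\ \ge 0 .$$
A point $t$ is *irreducible* if $T_tM$ is a local algebra. At such a point $\nu(X)=|X^\perp|$.

### 1.2. Previous results

The main theorem of David and Hertling [DH, §4] says that $R^{sect}\le0$ and $R^{sect}(e)=0$. It also says that, in some neighbourhood of an irreducible point, $R^{sect}$ is negative on cones that stay away from $e$.

The same metric appears in work of Cecotti and Vafa [CV], who showed that it is Kähler. Wang [W], extending Lu's work on Hodge metrics [Lu], proved the Kähler property and $B\le0$ for all harmonic bundles with injective Higgs field. See also Cadorel–Deng [CD]. Both [W] and [CD] bound $R^{sect}$ in nilpotent directions.

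The sharp bound is due to Li [Li]. If $x\neq0$ is nilpotent with Jordan blocks of sizes $l_i$, then
$$R^{sect}(X)\le-\frac{12}{\sum_i (l_i^3-l_i)}\le-\frac{12}{n^3-n}.$$
For general $x$ one can use Henrici's inequality $|[x,x^*]|^2\ge \frac{12}{n^3-n}\nu(X)^4$ [Hen]. Since $B\le 0$, it gives
$$\operatorname{Ric}(X)\le R^{sect}(X)|X|^2\le-\frac{12}{n^3-n}\,\frac{\nu(X)^4}{|X|^2}.\tag{1}$$

All these estimates come from the commutator $[x,x^*]$. They give no strict negativity when $x$ is normal.

### 1.3. New results

Near each point, the CV-structure is a direct sum of uniquely determined indecomposable ones. Their number $k$ and their ranks $n_1,\dots,n_k$ do not depend on the point. The projections onto the summands correspond to parallel idempotent vector fields $e_1,\dots,e_k$ with sum $e$ (Lemma 3.2). If $M$ contains one irreducible point, then $k=1$.

Put
$$Z_t=\{X\in T_tM: B(X,X)=0\}.$$
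Call $t$ *exceptional* if two different local factors of the algebra $T_tM$, not both one-dimensional, carry the same eigenvalue of $E\circ$. Semisimple points and irreducible points are never exceptional.

**Theorem A (flat directions).**

1. For every $t$, the set $Z_t$ is a subalgebra of $T_tM$ spanned by idempotents. It equals the kernel of the Ricci form, and also the nullity space of $R^M$.
2. If $t$ is not exceptional, then $Z_t=\mathbb Ce_1\oplus\dots\oplus\mathbb Ce_k$.
3. The exceptional points lie in a proper analytic subset of $M$.
4. The hypothesis in (2) cannot be dropped. There is an example with $n=3$, $k=1$ and $\dim Z_t=2$ at an exceptional point.

Thus, at a non-exceptional point, a single zero of $R^{sect}$ outside $\mathbb Ce$ forces the whole CV-structure to split locally.

**Corollary.** Suppose $k=1$. The set $\{t:Z_t=\mathbb Ce\}$ is open and contains all non-exceptional points. On this set $\operatorname{Ric}$ is negative definite on $e^\perp$. On each compact subset of it there are constants $c_1,c_2>0$ with
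$$-c_2\frac{|X^\perp|^4}{|X|^4}\le R^{sect}(X)\le-c_1\frac{|X^\perp|^4}{|X|^4}\qquad(X\ne0).$$

Indeed, $B(X,X)=B(X^\perp,X^\perp)$ because $e$ lies in the nullity space, and the rest follows by continuity and compactness. The corollary replaces the small neighbourhood of the irreducible points in [DH] by an explicit dense set.

In the case that motivated [DH], no point has to be excluded.

**Theorem B (singularities).** Consider the universal unfolding of an isolated hypersurface singularity. Let $M$ be any connected open subset of its base over which the associated TERP-structure is pure and polarized, that is, defines a $CV\oplus$-structure. Then $k=1$ and $Z_t=\mathbb Ce$ for every $t\in M$. Hence $R^{sect}(X)<0$ and $\operatorname{Ric}(X)<0$ for every $X\notin\mathbb Ce$.

The last two theorems concern general $M$ again.

**Theorem C (Ricci bound).** At every point and for every $X$,
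$$\operatorname{Ric}(X)\le-\frac4n\,\nu(X)^2 .$$
If $x\ne0$ is nilpotent, $n$ may be replaced by $\min(n,2\operatorname{rank}x)$. Equality occurs for $n=2$. The number $4$ cannot be increased, even if one considers only irreducible points and large $n$.

This improves (1) by a factor of at least $(n^2-1)/3$. For nilpotent $x$ it is at least as strong as the Ricci bound obtained from Li's theorem for the given Jordan type. It is strictly stronger if $x^2\neq0$, because $l^3-l>6(l-1)$ for $l\geq 3$.

**Theorem D (holonomy).** The restricted holonomy group of $h^M$ is
$$\mathrm U(n_1-1)\times\dots\times \mathrm U(n_k-1).$$
For a singularity with Milnor number $n$ it is $\mathrm U(n-1)$.

In §8 we answer the questions on curvature and completeness of twisted metrics raised at the end of [DH].

## 2. Preliminaries

The bundle $K$ is holomorphic, with a holomorphic non-degenerate symmetric form $g$ and an antilinear involution $\kappa$. The form $h=g(\cdot,\kappa\cdot)$ is a positive definite hermitian metric with Chern connection $D$.

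The Higgs field $C$ and the endomorphism $U$ are holomorphic and $g$-symmetric. The endomorphism $Q$ is self-adjoint and $g$-skew. Every $g$-symmetric $a$ satisfies $\kappa a\kappa=a^*$. For holomorphic vector fields $X,Y$,
$$[x,y]=[x,U]=0,\qquad D_Xy-D_Yx=-C_{[X,Y]},\qquad R^D(X,\bar Y)=-[x,y^*],\tag{2}$$
$$D_XU=x-[x,Q],\qquad D_XQ=[x,U^*].\tag{3}$$
All these data are real analytic [He, Lemma 2.18].

By [He, Theorem 2.19] (see also [HS, §3]), $CV\oplus$-structures correspond to pure polarized TERP-structures $H$ of a fixed weight $w$. Here $H$ is the pull-back of $K$ to $\mathbb C\times M$, with the flat connection
$$\nabla_X=D_X-z^{-1}x,\qquad\nabla_{\bar X}=D_{\bar X}-zx^*,\qquad\nabla_{z\partial_z}=z\partial_z+z^{-1}U-Q+\tfrac w2-zU^*.\tag{4}$$
Its real structure is obtained from $\kappa$ by parallel transport in $z$.

The unfolding condition says that locally there is a section $\zeta$ for which $X\mapsto x\zeta$ is an isomorphism $TM\to K$. Let $F=\{x:X\in TM\}\subset\operatorname{End}K$. An endomorphism commuting with $F_t$ is determined by its value on $\zeta$. Hence $F_t$ is its own commutant, and so it is an algebra containing $1$ and $U$. We identify $TM$ with $F$ through $X\mapsto x$. This is an algebra isomorphism sending $E$ to $U$. It is an isometry for $\langle a,b\rangle=\operatorname{tr}(ab^*)$.

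Let $A(X,Y)$ be the component of $D_Xy$ orthogonal to $F$. By (2), $A$ is a symmetric tensor and the Chern connection of $h^M$ is torsion free. So $h^M$ is Kähler. The Gauss equation and the identity $[[x,x^*],y]=[x,[x^*,y]]$ give the known formula [W]
$$h^M(R^M(X,\bar X)Y,Y')=-\langle[x^*,y],[x^*,y']\rangle-\langle A(X,Y),A(X,Y')\rangle.\tag{5}$$
In particular,
$$B(X,Y)=-|[x^*,y]|^2-|A(X,Y)|^2.\tag{6}$$

Let $S$ be a holomorphic section of $F$. Differentiating $[S,y]=0$ and $[S,U]=0$, and using (2) and (3), we get
$$[D_XS,y]=[D_YS,x],\qquad [D_XS,U]=[S,[x,Q]].\tag{7}$$

Every idempotent $p\in F_t$ extends to a holomorphic idempotent section $P$ of $F$ near $t$: take the Riesz projector around $1$ of any holomorphic extension. The germ $P$ is unique, since commuting idempotents satisfy $(P-P')^3=P-P'$. So extension is compatible with products and complements.

We call an endomorphism $a$ *off-diagonal* for an idempotent $P$ if $a=Pa+aP$. In that case $[P,[P,a]]=a$. Consequently, *an off-diagonal endomorphism that commutes with $P$ is zero.*

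## 3. Flat directions

### 3.1. The pointwise statement

Call an idempotent $p\in F_t$ *stationary* if $p=p^*$ and its extension $P$ satisfies $(DP)(t)=0$. Products and complements of stationary idempotents are stationary. So they span a subalgebra of $F_t$.

**Lemma 3.1.** The stationary idempotents span $Z_t$, and Theorem A(1) holds. Every stationary idempotent commutes with $U$, $U^*$, $Q$ and $\kappa$ at $t$.

*Proof.* If $p$ is stationary, then $[x^*,p]=-[x,p]^*=0$ and $A(X,p)=0$ for all $X$. By (5), $p$ lies in the nullity space of $R^M$. That space is contained in the kernel of the Ricci form. This kernel is contained in $Z_t$ because $B\le0$.

Conversely, let $X\in Z_t$. By (6), $x$ is normal and $A(X,X)=0$. Write $x=\sum\xi_ap_a$, with distinct eigenvalues $\xi_a$ and self-adjoint spectral projections $p_a\in F_t$. Put $S=\sum\xi_aP_a$.

Differentiating $P_aP_b=\delta_{ab}P_b$ gives $P_b(DP_a)P_b=0$ for all $a,b$. Hence, for every $Y$,
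$$(D_YS)(t)\in\mathcal N:=\bigoplus_{a\ne b}p_a\operatorname{End}(K_t)\,p_b .$$
The space $\mathcal N$ is orthogonal to the commutant of $x$, and therefore to $F_t$. So $(D_XS)(t)=A(X,X)=0$.

The first identity in (7) now gives $[(D_YS)(t),x]=0$ for all $Y$. Since $\operatorname{ad}x$ is injective on $\mathcal N$, we get $(DS)(t)=0$. Each $P_a$ is a polynomial in $S$ with constant coefficients. Thus each $p_a$ is stationary.

Finally, let $p$ be stationary. The second identity in (7), with $S=P$ and $x=p$, gives $[p,[p,Q]]=0$. Since $(\operatorname{ad}p)^3=\operatorname{ad}p$, we get $[p,Q]=0$. The other assertions follow from $[p,U]=0$ and $\kappa p\kappa=p^*=p$. ∎

**Lemma 3.2.** The germs at $t$ of parallel vector fields are the germs of $D$-parallel sections of $F$. They form an algebra with a basis of self-adjoint idempotents $P_1,\dots,P_k$ with sum $1$. These are the projections onto the indecomposable summands of the CV-structure near $t$. Their number and ranks are independent of $t$.

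*Proof.* If $Y$ is parallel, then $B(X,Y)=0$ for all $X$. By (6), $y$ is normal and $A(\cdot,Y)=0$, so $Dy=0$. The eigenvalues of $y$ are then constant, and its spectral projections are parallel and self-adjoint. Conversely, $D$-parallel sections of $F$ are parallel vector fields, and they form an algebra.

By Lemma 3.1, parallel idempotents of $F$ commute with all the data, so they split the CV-structure. Conversely, the projection onto a summand is $D$-parallel and commutes with $C$, so it lies in $F$.

For a real analytic metric the local holonomy group equals the restricted holonomy group [KN, Ch. II, §10]. Hence germs of parallel fields continue along all paths, which gives the last assertion. ∎

### 3.2. From one point to a neighbourhood

We must decide when a stationary idempotent is parallel. The next lemma is a form of the classical formal splitting of a meromorphic connection.

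**Lemma 3.3.** Let $P$ be a holomorphic idempotent section of $F$ near $t$. There is a unique formal series
$$\widehat P=\sum_{m\ge0}z^mP^{(m)},\qquad P^{(0)}=P,$$
of smooth endomorphisms that is idempotent and commutes with the operators (4). Its coefficients are real analytic.

*Proof.* Let $V$ be the vector field corresponding to $P$, and put $L=z\nabla_V=zD_V-P$.

If $\widehat P$ and $\widehat P'$ are two solutions, then
$$\widehat P-\widehat P'=\widehat P(\widehat P-\widehat P')+(\widehat P-\widehat P')\widehat P'.$$
So the lowest coefficient of the difference is off-diagonal for $P$. It commutes with $P$ because the difference commutes with $L$. Hence the difference is zero.

For existence we may assume $P\neq0$. We construct a real analytic formal gauge transformation $G=1+O(z)$ with $[G^{-1}LG,P]=0$. Suppose that
$$[G^{-1}LG,P]=z^m\Theta+O(z^{m+1}),\qquad m\ge1,$$
as holds for $G=1$ and $m=1$. Then $\Theta$ is an off-diagonal endomorphism. Replacing $G$ by $G(1-z^m\Theta)$ changes the commutator by
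$$-z^m[P,[P,\Theta]]=-z^m\Theta\pmod{z^{m+1}}.$$
Induction on $m$ gives $G$. The idempotent $\widehat P=GPG^{-1}$ commutes with $\nabla_V$.

Choose holomorphic coordinates with $V=\partial_1$. Let $\xi$ be one of $\partial_i$, $\bar\partial_i$, $z\partial_z$, and put $\Xi=[\nabla_\xi,\widehat P]$. This is a formal Laurent series of endomorphisms, and $\Xi=\widehat P\Xi+\Xi\widehat P$. By flatness it commutes with $L$. Its lowest coefficient is therefore off-diagonal and commutes with $P$. So $\Xi=0$. ∎

**Lemma 3.4.** Suppose that $P(t)$ is self-adjoint and that $P^{(m)}(t)=0$ for all $m\ge1$. Then $DP=0$ near $t$.

*Proof.* Put $P^{(m)}=0$ for $m<0$. By (4),
$$D_XP^{(m)}=[x,P^{(m+1)}],\qquad D_{\bar X}P^{(m)}=[x^*,P^{(m-1)}]\qquad(m\in\mathbb Z).\tag{8}$$
Taking adjoints shows that the sequence $(-1)^m(P^{(-m)})^*$ also satisfies (8). So does the sequence
$$\delta_m=P^{(m)}-(-1)^m(P^{(-m)})^* .$$

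By hypothesis every $\delta_m$ vanishes at $t$. If they all vanish to order $r$ at $t$, then by (8) so do their first covariant derivatives. They therefore all vanish to order $r+1$. By induction and analyticity, all $\delta_m$ vanish near $t$.

In particular $P^{(1)}=\delta_1=0$, and (8) gives $DP=0$. ∎

Now let $p\in F_t$ be stationary, and put
$$\Delta=\widehat P(t)-p\ \in\ z\operatorname{End}(K_t)[[z]].\tag{9}$$
By Lemmas 3.1 and 3.3, $\Delta$ commutes with $\nabla_{z\partial_z}$. By Lemma 3.4, *$P$ is parallel if $\Delta=0$.*

**Proof of Theorem A(2).** Let $t$ be non-exceptional. By Lemmas 3.1 and 3.2, it suffices to prove $\Delta=0$.

Suppose that $\Delta=z^m\Delta_m+z^{m+1}\Delta_{m+1}+\cdots$ with $m\ge1$ and $\Delta_m\neq0$. Since $\Delta$ is a difference of idempotents, $\Delta_m$ is off-diagonal for $p$. The equation $[\nabla_{z\partial_z},\Delta]=0$ gives
$$[U,\Delta_m]=0,\qquad m\Delta_m+[U,\Delta_{m+1}]-[Q,\Delta_m]=0.\tag{10}$$
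Let $\pi\in F_t$ be the projector onto the generalized eigenspace of $U$ for an eigenvalue $u$. It commutes with $\Delta_m$. We show that $\pi\Delta_m=0$ for each such $\pi$, which is a contradiction.

Suppose first that $\pi F_t$ is local. Then $\pi p$ is $0$ or $\pi$. In both cases, $\Delta_m=p\Delta_m+\Delta_mp$ gives $\pi\Delta_m=0$.

Otherwise, since $t$ is not exceptional, $\pi=\sum p_i$ with rank one idempotents $p_i\in F_t$, and $U\pi=u\pi$. We claim that $\pi Q\pi=0$.

- The endomorphism $p_iQp_i$ is $g$-skew and is a multiple of the $g$-symmetric $p_i$. So it is zero.
- For $i\neq j$, apply the second identity in (7) with $S(t)=x=p_i$. Multiply it by $p_i$ on the left and by $p_j$ on the right. The left side becomes $0$ and the right side becomes $p_iQp_j$.

This proves the claim. (Such vanishing at coalescing eigenvalues is familiar from isomonodromy theory [CDG].) Multiplying the second equation of (10) by $\pi$ on both sides now gives $m\pi\Delta_m=0$. ∎

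**Proof of Theorem A(3).** Let $M^\circ$ be the set where $U$ has the largest number of distinct eigenvalues. Its complement is a proper analytic subset.

For an idempotent section $P$ of $F$, the product $(D_XP)U$ is off-diagonal and hence traceless. So (3) gives
$$X\operatorname{tr}(PU)=\operatorname{tr}(Px).\tag{11}$$

Suppose that two different primitive idempotents $p,p'$ at $t\in M^\circ$ carry the same eigenvalue of $U$. By maximality this eigenvalue does not split near $t$. Hence
$$\frac{\operatorname{tr}(PU)}{\operatorname{tr}P}=\frac{\operatorname{tr}(P'U)}{\operatorname{tr}P'}$$
near $t$. Differentiating in the direction $x=p$ gives $1=0$.

So on $M^\circ$ the primitive idempotents are exactly the spectral projectors of $U$. In particular, no point of $M^\circ$ is exceptional. ∎

Theorem A(4) is proved in §7.

## 4. Singularities

Let $(f_t)$ be a good representative of the universal unfolding of an isolated singularity $f:(\mathbb C^w,0)\to(\mathbb C,0)$. Let $H$ be its TERP-structure. Fix $t$, and let $a_1,\dots,a_r$ be the critical points of $f_t$.

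We use four standard facts. See [He, §8.1] and [HS, §8 and §11], in particular [HS, Theorem 11.1].

**(S1)** The local factors of $T_tM$ are the Jacobi algebras at the points $a_j$. Near $t$, the formal completion of $H$ along $z=0$ splits accordingly into $\nabla$-invariant summands. Let $L_j$ be the regular singular TERP-structure of the germ $(f_t-f_t(a_j),a_j)$. Over $t$, the $j$-th summand is the completion of $L_j$, twisted by the exponential factor of the critical value $f_t(a_j)$.

**(S2)** The Lefschetz thimbles define the Stokes structure of $H|_t$ over $\mathbb R$. The real structure that it induces on the regular singular piece
$$L^{u}=\bigoplus_{f_t(a_j)=u}L_j$$
is the direct sum of the real structures of the $L_j$.

**(S3)** The multivalued flat sections of $L_j$ carry a real mixed Hodge structure (Steenbrink, Varchenko, Scherk–Steenbrink [SS]). Its weight filtration is determined by $w$ and the monodromy. Its Hodge filtration $\mathrm{Fil}^\bullet(L_j)$ is obtained from the $V$-filtration. This construction is functorial for horizontal maps of regular singular lattices, and $\mathrm{Fil}^q(zL)=\mathrm{Fil}^{q+1}(L)$.

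**(S4)** Suppose that $f_t$ has $n$ distinct critical values. Then the Stokes matrix of $H|_t$ is, up to signs, transposition and inversion, the Seifert matrix of a distinguished basis of vanishing cycles. The Coxeter–Dynkin diagram of such a basis is connected (Gabrielov [Ga], Lazzeri).

**Proof of Theorem B.** Let $p\in F_t$ be stationary. By Lemma 3.1 and (4), $p$ is a horizontal holomorphic endomorphism of $H|_t$ that preserves the real structure. The Stokes filtration is functorial. So, by (S2), $p$ induces a real horizontal endomorphism of each $L^u$.

By (S1) and the uniqueness in Lemma 3.3, $\widehat P(t)$ induces on $L^u$ the projection onto a sum of some of the $L_j$. This projection is also real, by (S2).

Thus the series $\Delta$ of (9) induces a real horizontal map $L^u\to zL^u\subset L^u$. On multivalued flat sections this map commutes with the monodromy, so it preserves the weight filtration. By (S3) it maps $\mathrm{Fil}^q$ into $\mathrm{Fil}^{q+1}$.

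It is therefore a morphism of real mixed Hodge structures, and so it preserves Deligne's bigrading $I^{q,q'}$. Since $I^{q,q'}\subset \mathrm{Fil}^q$ and $I^{q,q'}\cap\mathrm{Fil}^{q+1}=0$, it vanishes. Hence $\Delta=0$ and $P$ is parallel. This proves that $Z_t=\bigoplus_a\mathbb Ce_a$ at every point.

It remains to show that $k=1$. Choose $t\in M$ for which $f_t$ has $n$ distinct critical values. A parallel idempotent other than $0$ and $1$ would split $H|_t$ holomorphically into two nonzero connections. The Stokes matrix would then be block diagonal after a permutation of the basis. This contradicts (S4). ∎

**Remark.** For an ADE singularity one may take $M=\mathbb C^n$, by Sabbah's positivity theorem for tame functions ([Sa]; see [HS, Theorem 11.2]). By (11), the hypersurface $\{\operatorname{tr}U=0\}\cong\mathbb C^{n-1}$ has tangent bundle $e^\perp$, so it is totally geodesic. For $n\ge2$ its holomorphic sectional curvature is negative everywhere. By the Ahlfors–Schwarz lemma, this curvature has no negative upper bound. So the compactness assumption in the Corollary is necessary.

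## 5. The Ricci bound

The bound comes from an identity that exchanges commutators for anticommutators.

**Lemma 5.1.** Let $V$ be a hermitian space of dimension $d$, and let $\mathcal A\subset\operatorname{End}V$ be a commutative subalgebra containing $1$. Let $(c_i)$ be an orthonormal basis of $\mathcal A$. Let $\Pi$ be the orthogonal projection onto $\mathcal A$, and put $\Pi^\perp=1-\Pi$. For $x\in\mathcal A$ with eigenvalues $\lambda_1,\dots,\lambda_d$,
$$\sum_i|[x^*,c_i]|^2=\sum_i|\Pi^\perp(x^*c_i+c_ix^*)|^2\ \ge\ \frac4d\Big(|x|^2-\sum_j|\lambda_j|^2\Big).$$

*Proof.* Define $T:\mathcal A\to\mathcal A$ by $Tc=xc=cx$. Its adjoint is
$$T^*c=\Pi(x^*c)=\Pi(cx^*).$$
For $c\in\mathcal A$, commutativity gives
$$\langle x^*c,cx^*\rangle=\operatorname{tr}(x^*cxc^*)=\operatorname{tr}(x^*xcc^*)=|Tc|^2.$$
Therefore
$$|[x^*,c]|^2=|x^*c+cx^*|^2-4|Tc|^2=|\Pi^\perp(x^*c+cx^*)|^2+4|T^*c|^2-4|Tc|^2 .$$
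Sum over $c=c_i$. The last two terms cancel, because $T$ and $T^*$ have the same Hilbert–Schmidt norm. This proves the identity.

The sums do not depend on the orthonormal basis, so we may take $c_1=d^{-1/2}\cdot1$. The corresponding term of the second sum is
$$\frac4d|\Pi^\perp x^*|^2=\frac4d\big(|x|^2-|\Pi x^*|^2\big).$$
Put $c=\Pi x^*$. Choose an orthonormal basis of $V$ in which all elements of $\mathcal A$ are upper triangular. Then
$$|c|^2=\langle c,x^*\rangle=\operatorname{tr}(cx)=\sum_jc_{jj}x_{jj}\le|c|\Big(\sum_j|\lambda_j|^2\Big)^{1/2}.$$
Thus $|\Pi x^*|^2\le\sum|\lambda_j|^2$, and the inequality follows. ∎

**Proof of the inequalities in Theorem C.** Let $(c_i)$ be an orthonormal basis of $F_t$. By (6),
$$-\operatorname{Ric}(X)\ge\sum_i|[x^*,c_i]|^2.$$
The first inequality is now Lemma 5.1 with $\mathcal A=F_t$.

Let $x\neq0$ be nilpotent, and put $V=\operatorname{im}x+\operatorname{im}x^*$. Then $\dim V\le\min(n,2\operatorname{rank}x)$. Both $x$ and $x^*$ preserve $V$ and vanish on $V^\perp$. Apply Lemma 5.1 to
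$$\mathcal A=\mathbb C1_V\oplus x\,\mathbb C[x].$$
This sum is orthogonal because nilpotent matrices are traceless, and $[x^*,1_V]=0$. An orthonormal basis of $x\,\mathbb C[x]$ extends to one of $F_t$. Hence $-\operatorname{Ric}(X)\ge4|x|^2/\dim V$. ∎

Sharpness is proved in §7.

## 6. Holonomy

**Proof of Theorem D.** By analyticity we may work near any point. On a small ball in $M^\circ$, all idempotents of all fibres are values of finitely many holomorphic idempotent sections. A holomorphic section that is everywhere self-adjoint is $D$-parallel. By analyticity, there is therefore a point $s$ at which the only self-adjoint idempotents of $F_s$ are the values of parallel ones. We work near $s$.

Let $F_a$ be the traceless part of $P_aF$. It has rank $n_a-1$. The decomposition
$$F=\bigoplus_a(\mathbb CP_a\oplus F_a)$$
is orthogonal and parallel. By the local de Rham theorem, $M$ is locally a product $\mathbb C^k\times N_1\times\dots\times N_k$ with $TN_a=F_a$. Its restricted holonomy group is the product of the restricted holonomy groups $G_a\subset \mathrm U(n_a-1)$ of the $N_a$. Fix $a$ with $n_a\ge2$.

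*Step 1: $G_a$ is irreducible.* Suppose that $F_a=T_1\oplus T_2$ is a nontrivial parallel orthogonal splitting. By the Kähler symmetries, $B(X,Y)=0$ for $X\in T_1$ and $Y\in T_2$.

Let $\mathcal B_i\subset\operatorname{End}(P_aK_s)$ be the unital $*$-algebra generated by $T_i$. By (6), $\mathcal B_1$ and $\mathcal B_2$ commute. Their common commutant is a $*$-algebra contained in $P_aF_s$. It is spanned by self-adjoint idempotents, so it equals $\mathbb CP_a$ by the choice of $s$.

Hence $\mathcal B_1$ has trivial centre and is a full matrix algebra. Such an algebra has a unique trace up to scale. For $b_2\in\mathcal B_2$, the map $b_1\mapsto\operatorname{tr}(b_1b_2)$ is a trace on $\mathcal B_1$. It follows that
$$\operatorname{tr}(b_1b_2)=\frac{\operatorname{tr}(b_1)\operatorname{tr}(b_2)}{n_a}\qquad(b_i\in\mathcal B_i).$$

Take nonzero $x\in T_1$ and $y\in T_2$. Both are traceless, so this formula shows that $xy$ is orthogonal to $P_a$, $T_1$ and $T_2$. Since $xy\in P_aF_s$, we get $xy=0$. But the same formula gives $|xy|^2=|x|^2|y|^2/n_a\neq0$. This is a contradiction.

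By Lemma 3.1, the Ricci form is negative definite on $F_a$ at $s$. So $G_a\not\subset \mathrm{SU}(n_a-1)$. By Schur's lemma, $G_a$ then contains the scalars $\mathrm U(1)$. In particular it is also irreducible over $\mathbb R$.

Berger's classification [Be, Ch. 10] says that an irreducible Kähler metric which is not Ricci flat has full unitary holonomy or is locally symmetric. Hermitian symmetric spaces of rank one also have full unitary holonomy. It remains to exclude the case that $N_a$ is locally an irreducible Hermitian symmetric space of rank at least two.

*Step 2: in that case $A=0$ on $TN_a$.* The use of zeros of the bisectional curvature here is modelled on Mok's rigidity theory [Mo].

Identify a tangent space of $N_a$ with the isotropy module $\mathfrak p^+$. Its highest weight is the highest root $\theta$, and its lowest weight is the noncompact simple root $\alpha$. Let $v_\theta$ and $v_\alpha$ be root vectors.

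Since the rank is at least two, Harish-Chandra's strongly orthogonal roots [Hel, Ch. VIII, §7] provide a root $\beta$ of $\mathfrak p^+$ with $(\theta,\beta)=0$. The root $\theta$ is dominant, and $\beta-\alpha$ is a sum of simple roots. Hence
$$0\le(\theta,\alpha)\le(\theta,\beta)=0.$$
The curvature $R(v_\theta,\bar v_\theta)v_\alpha$ is a multiple of $(\theta,\alpha)v_\alpha$. So $B(v_\theta,v_\alpha)=0$.

Let $W\subset\mathfrak p^+\otimes\mathfrak p^+$ be spanned by the tensors $X\otimes Y$ with $B(X,Y)=0$. It is $G_a$-invariant and contains $v_\theta\otimes v_\alpha$. Raising operators kill $v_\theta$ and generate $\mathfrak p^+$ from $v_\alpha$. So $v_\theta\otimes\mathfrak p^+\subset W$. Applying $G_a$ gives $W=\mathfrak p^+\otimes\mathfrak p^+$. By (6), $A$ vanishes on $W$.

*Step 3: contradiction.* By Step 2, the Levi-Civita connection on $P_aF$ agrees with $D$ along $N_a$. So $G_a$ acts on $\mathbb CP_a\oplus F_a$ by algebra automorphisms. Its subgroup $\mathrm U(1)$ acts with weights $0$ and $1$. A product of two elements of $F_a$ has weight $2$, and therefore vanishes.

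The bilinear form $g(x\zeta,y\zeta)=g(xy\zeta,\zeta)$ is non-degenerate on $P_aF$, and $F_a$ is isotropic for it. Thus $n_a-1\le n_a/2$, so $\dim N_a\le1$. This contradicts the assumption on the rank. ∎

## 7. Examples and sharpness

### 7.1. A construction

Let $V$ be a vector space with a non-degenerate symmetric form $g$ and an antilinear involution $\kappa$, such that $h=g(\cdot,\kappa\cdot)$ is hermitian and positive definite. Choose:

- a commutative unital algebra $\mathcal A$ of $g$-symmetric endomorphisms with a cyclic vector;
- a self-adjoint $g$-skew $Q_0$ with even integer eigenvalues and $[Q_0,\mathcal A]\subset\mathcal A$;
- a $g$-skew $\Gamma$ with $[Q_0,\Gamma]=2\Gamma$.

Consider the trivial bundle with fibre $V$ over $\mathbb C\times\mathcal A$. Put $\Psi(z,t)=e^{t/z}z^{Q_0}$. The sections $\Psi v$, for $v\in V$, are flat for
$$\nabla=d-\frac{dt}z+\Big(\frac{t-[t,Q_0]}z-Q_0\Big)\frac{dz}z .$$
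The form $g$ is a flat pairing between the fibres at $z$ and $-z$. Take $\Psi e^\Gamma V^\kappa$ as the real subbundle, where $V^\kappa$ is the fixed space of $\kappa$. This defines a TERP-structure of weight $0$. It satisfies the unfolding condition, with $F_t=\mathcal A$ and $U=t-[t,Q_0]$.

We check that it is pure and polarized at $t=0$. Recall that the extension to $z=\infty$ is defined by the map $\tau$, which is complex conjugation followed by parallel transport from $1/\bar z$ to $z$ [HS, §3].

Suppose first that $\Gamma=0$. Since $\kappa Q_0=-Q_0\kappa$, a constant section $v$ satisfies
$$(\tau v)(z)=z^{Q_0}\kappa(\bar z^{Q_0}v)=\kappa v.$$
So the constant sections trivialize the extended bundle. The structure is pure and polarized at $0$, with metric $h$ and with $Q=Q_0$.

For general $\Gamma$, the map $e^{z^2\Gamma}=z^{Q_0}e^\Gamma z^{-Q_0}$ is an isomorphism over $t=0$ from the structure with $\Gamma=0$ to the given one. It is the identity at $z=0$. So the same conclusion holds, with global sections $e^{z^2\Gamma}v$.

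Being pure and polarized is an open condition. We obtain a $CV\oplus$-structure on a ball $M$ around $0\in\mathcal A$.

### 7.2. Proof of Theorem A(4)

Let $V$ have an orthonormal basis $v_+,v_0,v_-$, with $\kappa v_\pm=v_\mp$ and $\kappa v_0=v_0$. This determines $g=h(\cdot,\kappa\cdot)$. Let $p$ be the orthogonal projection onto $\mathbb Cv_0$. Define $N$ by $Nv_+=v_-$ and $Nv_0=Nv_-=0$. Take
$$\mathcal A=\operatorname{span}(1,p,N),\qquad Q_0=\operatorname{diag}(2,0,-2),$$
$$\Gamma v_-=v_0,\qquad\Gamma v_0=-v_+,\qquad\Gamma v_+=0 .$$
The conditions of §7.1 hold, with cyclic vector $v_++v_0$.

The constant endomorphism $p$ commutes with $\nabla$, so it is the series $\widehat P$ of Lemma 3.3. The frame used in (4) is the frame of global sections. In that frame, at $t=0$,
$$\widehat P(0)=e^{-z^2\Gamma}pe^{z^2\Gamma}=p+z^2[p,\Gamma]+\cdots .$$
Thus $P^{(1)}(0)=0$. By (8), $p$ is stationary at $0$.

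If $P$ were parallel, uniqueness in Lemma 3.3 would give $\widehat P=P$. This is impossible, since $[p,\Gamma]\neq0$. The only idempotents of $\mathcal A$ are $0$, $1$, $p$ and $1-p$. Hence $k=1$, while $Z_0=\operatorname{span}(1,p)$. ∎

### 7.3. Sharpness in Theorem C

Take $Q_0=\Gamma=0$. Choose a basis $(c_j)$ of $\mathcal A$, with linear coordinates $t_j$. Then $U=\sum t_jc_j$, and (3) gives
$$\sum_jt_jD_{\partial_i}c_j=-[c_i,Q].$$
At $0$ we have $Q=0$ and $D_{\partial_j}Q=[c_j,U^*]=0$. Applying $D_{\partial_j}$ at $0$ therefore gives $D_{\partial_i}c_j=0$ there. So $A=0$ at $0$.

Fix an integer $m\ge1$. Put
$$\phi(s)=1-(2s-1)^{2m},\qquad b_j=\phi(j/n).$$
Let $V$ have an orthonormal basis $v_1,\dots,v_n$ with $\kappa v_j=v_{n+1-j}$. Define $xv_j=\sqrt{b_j}\,v_{j+1}$ for $j<n$, and $xv_n=0$. Since $b_j=b_{n-j}$, the endomorphism $x$ is $g$-symmetric.

Take $\mathcal A=\mathbb C[x]$. Then $0$ is an irreducible point, and $\nu(X)=|X|$.

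The powers of $x$ are mutually orthogonal, and $[x,x^*]v_j=\eta_jv_j$ with $\eta_j=b_{j-1}-b_j$. Using (6) and $|[x^*,y]|^2=\langle[[x,x^*],y],y\rangle$, we obtain
$$-\operatorname{Ric}(X)=\sum_{l=1}^{n-1}\sum_{j=1}^{n-l}\mu_l(j)\,(\eta_{j+l}-\eta_j).\tag{12}$$
Here $\mu_l$ is the probability distribution on $\{1,\dots,n-l\}$ proportional to $b_jb_{j+1}\cdots b_{j+l-1}$.

For $n=2$, formula (12) gives $\operatorname{Ric}(X)=-2|X|^2$. This is equality in Theorem C.

Now let $n\to\infty$ and $l/n\to r\in(0,1)$. The distribution $\mu_l$ is symmetric under $j\mapsto n-l+1-j$, and
$$\frac{\mu_l(j+1)}{\mu_l(j)}=\frac{\phi((j+l)/n)}{\phi(j/n)} .$$
The function $\phi$ is symmetric about $\frac12$, strictly increasing on $[0,\frac12]$, and at most $1$. So for each $\varepsilon>0$ there is $c>0$ such that, for large $n$, this ratio is at least $1+c$ whenever $j/n\le\frac{1-r}2-\varepsilon$. Together with the symmetry, this shows that $\mu_l$ concentrates at $j/n=\frac{1-r}2$.

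We have $\eta_j=-\frac1n\phi'(j/n)+O(n^{-2})$ uniformly in $j$. Dominated convergence in (12) gives
$$-\operatorname{Ric}(X)\longrightarrow\int_0^1\Big(\phi'\big(\tfrac{1-r}2\big)-\phi'\big(\tfrac{1+r}2\big)\Big)dr=4\phi(\tfrac12)=4 .$$
Also $|X|^2/n\to\int_0^1\phi=\frac{2m}{2m+1}$. Hence
$$\frac{n\operatorname{Ric}(X)}{|X|^2}\longrightarrow-4-\frac2m .$$
Since $m$ is arbitrary, the number $4$ is optimal. This completes the proof of Theorem C. ∎

For $m=1$, the same computation gives $R^{sect}(X)=-12/(n^3-n)$. So Li's constant is attained under the unfolding condition. The improvement from order $n^{-3}$ to order $n^{-1}$ is not possible for $R^{sect}$.

## 8. The twisted metrics

For an invertible holomorphic vector field $S$, put
$$h^S(X,Y)=h^M(S^{-1}\circ X,\ S^{-1}\circ Y).$$
For singularities, the closing remarks of [DH] consider two cases. The first is $S=E$ on the complement of the discriminant. The second is a socle field $S$ on the complement of the caustic. David and Hertling note that their argument does not give negative holomorphic sectional curvature in almost all directions. They expect both metrics to be complete near the removed hypersurface.

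**Proposition 8.1.** In the setting of Theorem B, let $n\ge2$.

1. The holomorphic sectional curvature of $h^S$ is non-positive. At every point it is negative outside a proper real algebraic set of directions.
2. The metric $h^E$ is complete near the discriminant.
3. For the singularity $A_2$, the socle twist is not complete near the caustic.

*Proof.* (1) Multiplication by $S^{-1}$ is a holomorphic isometry of bundles $(TM,h^S)\to(TM,h^M)$. So the holomorphic sectional curvature of $h^S$ has the sign of $B(X,S^{-1}\circ X)$. This is a non-positive real polynomial in $X$.

Suppose that it vanishes identically on $T_tM$. By (6) and polarization, $[x^*,y]=0$ for all $x,y\in F_t$. Then $F_t$ consists of normal endomorphisms and is spanned by its primitive idempotents $p_i$. Each $S^{-1}\circ p_i$ is a nonzero multiple of $p_i$, so $p_i\in Z_t$. Thus $Z_t=T_tM$, contradicting Theorem B.

(2) By (3),
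$$|X\log\det U|=|\operatorname{tr}(U^{-1}x)|\le\sqrt n\,|X|_{h^E}.$$
So a path of finite length cannot approach $\{\det U=0\}$.

(3) In standard coordinates, $\partial_2\circ\partial_2=t_2e$ and the caustic is $\{t_2=0\}$. Every socle field has the form $S=S_0\circ\partial_2$, where $S_0$ is invertible near $0$. So $S^{-1}\circ\partial_2=S_0^{-1}$ is bounded near $0$. A segment of the $t_2$-axis therefore reaches the caustic in finite length. ∎

## References

[Be] A. Besse, *Einstein manifolds*, Springer, 1987.

[CD] B. Cadorel, Y. Deng, *Picard hyperbolicity of manifolds admitting nilpotent harmonic bundles*, arXiv:2107.07550.

[CDG] G. Cotti, B. Dubrovin, D. Guzzetti, *Isomonodromy deformations at an irregular singularity with coalescing eigenvalues*, Duke Math. J. 168 (2019).

[CV] S. Cecotti, C. Vafa, *Ising model and N=2 supersymmetric theories*, Comm. Math. Phys. 157 (1993); arXiv:hep-th/9209085.

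[DH] L. David, C. Hertling, *Hermitian metrics on F-manifolds*, arXiv:1511.06637.

[Ga] A. Gabrielov, *Bifurcations, Dynkin diagrams and modality of isolated singularities*, Funct. Anal. Appl. 8 (1974).

[He] C. Hertling, *tt\* geometry, Frobenius manifolds, their connections, and the construction for singularities*, J. reine angew. Math. 555 (2003); arXiv:math/0203054.

[Hel] S. Helgason, *Differential geometry, Lie groups, and symmetric spaces*, Academic Press, 1978.

[Hen] P. Henrici, *Bounds for iterates, inverses, spectral variation and fields of values of non-normal matrices*, Numer. Math. 4 (1962).

[HS] C. Hertling, C. Sevenheck, *Nilpotent orbits of a generalization of Hodge structures*, J. reine angew. Math. 609 (2007); arXiv:math/0603564.

[KN] S. Kobayashi, K. Nomizu, *Foundations of differential geometry I*, Interscience, 1963.

[Li] Q. Li, *Nilpotent Higgs bundles and the Hodge metric on the Calabi–Yau moduli*, arXiv:2005.13939.

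[Lu] Z. Lu, *On the geometry of classifying spaces and horizontal slices*, Amer. J. Math. 121 (1999); arXiv:math/0505579.

[Mo] N. Mok, *Metric rigidity theorems on Hermitian locally symmetric manifolds*, World Scientific, 1989.

[Sa] C. Sabbah, *Fourier–Laplace transform of a variation of polarized complex Hodge structure*, J. reine angew. Math. 621 (2008); arXiv:math/0508551.

[SS] J. Scherk, J. Steenbrink, *On the mixed Hodge structure on the cohomology of the Milnor fibre*, Math. Ann. 271 (1985).

[W] X. Wang, *Curvature restrictions on a manifold with a flat Higgs bundle*, arXiv:1608.00777.
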